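\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ddt}{\frac{\ud}{\ud t}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\BOm}{\mathbf{\Omega}}
\newcommand{\MH}{\mathscr{H}}
\newcommand{\ML}{\mathscr{L}}
\newcommand{\MT}{\mathscr{T}}
\newcommand{\MD}{\mathscr{D}}
\newcommand{\MC}{\mathscr{C}}
\newcommand{\MB}{\mathscr{B}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Ef}{\mathfrak{E}}
\newcommand{\Ff}{\mathfrak{F}}
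\newcommand{\Gf}{\mathfrak{G}}
\newcommand{\Hf}{\mathfrak{H}}

\begin{document}

\title[The uniaxial limit for ill-prepared data]
{The uniaxial limit of Qian-Sheng's inertial $Q$-tensor theory for ill-prepared data: convergence and a logarithmic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the limit from the inertial Qian-Sheng model to the Ericksen-Leslie model without a Hilbert expansion and without preparing the initial data. Convergence holds on every time interval on which the limit has an $H^2$ solution. The inertial density may stay fixed or tend to zero at any speed. For data of bounded $H^2$ energy, the error due to the elastic parameter $\ve$ is $O(\sqrt\ve)$, and this rate is optimal. Convergence persists for data whose size is a small multiple of $\log(1/\ve)$. An example based on parametric resonance shows that it fails for a large multiple.
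\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nematic liquid crystal is a fluid whose rod-like molecules share a local direction of alignment. {\it The Ericksen-Leslie theory} records only this direction. {\it The Landau-de Gennes theory} uses a tensor, which also records the degree of order and the biaxiality. When the elastic constants are small, the second description should reduce to the first. We study this reduction, called the uniaxial limit, for the inertial model of Qian and Sheng. In the presence of inertia the additional degrees of freedom oscillate rapidly. Earlier works suppress the oscillation by a special choice of initial data. Here we allow it, and determine how large it may be.

We first fix the notation. The spatial domain $\mathbb X$ is $\mathbb R^3$ or $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$. The space $\mathbb S^3_0$ of symmetric traceless matrices carries the product $X:Y=X_{ij}Y_{ij}$, and $[X,Y]=XY-YX$. Tensor products of vectors are written by juxtaposition. The norm and the product of $L^2(\mathbb X)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. In $L^pH^k$ the first space refers to time. We set $(\nabla v)_{ij}=\pa_jv_i$ and $(\nabla\cdot\sigma)_i=\pa_j\sigma_{ij}$. The symmetric and skew parts of $\nabla v$ are $\DD$ and $\BOm$, and $\dot f=D_tf=(\pa_t+v\cdot\nabla)f$. The Leray projection is $\mathbb P$. Large and small positive constants are denoted by $C$ and $c_0$, and $f\simeq g$ means $c_0g\le f\le Cg$.

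\subsection{Ericksen-Leslie theory}
The unknowns are a velocity $v$ and a director $\nn\in\mathbb S^2$. The Oseen-Frank energy density is
\begin{align*}
E_F={}&\frac{k_1}2(\nabla\cdot\nn)^2+\frac{k_2}2(\nn\cdot\nabla\times\nn)^2+\frac{k_3}2|\nn\times(\nabla\times\nn)|^2\\
&+\frac{k_2+k_4}2\big(\mathrm{tr}(\nabla\nn)^2-(\nabla\cdot\nn)^2\big).
\end{align*}
With $\NN=\dot\nn-\BOm\nn$, the equations are
\begin{equation}\label{ELn}
\begin{aligned}
&\nn\times\Big(I\ddot\nn+\frac{\delta E_F}{\delta\nn}+\gamma_1\NN+\gamma_2\DD\nn\Big)=0,\\
&\dot v+\nabla p=\nabla\cdot(\sigma^L+\sigma^E),\qquad\nabla\cdot v=0,
\end{aligned}
\end{equation}
where $\sigma^E_{ij}=-n_{k,i}\,\pa E_F/\pa n_{k,j}$ and
\[
\sigma^L=\alpha_1(\nn\nn:\DD)\nn\nn+\alpha_2\NN\nn+\alpha_3\nn\NN+\alpha_4\DD+\alpha_5(\DD\nn)\nn+\alpha_6\nn(\DD\nn).
\]
The director equation is hyperbolic for $I>0$ and parabolic for $I=0$. For well-posedness results we refer to Jiang-Luo \cite{JL} in the first case and to Wang-Zhang-Zhang \cite{WZZ2} in the second.

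\subsection{Landau-de Gennes theory}
The order parameter is now $Q\in\mathbb S^3_0$. The free energy density is $\ve^{-1}f_b(Q)+f_e(\nabla Q)$, with
\begin{align*}
f_b&=-\frac a2|Q|^2-\frac b3\mathrm{tr}\,Q^3+\frac c4|Q|^4,\\
f_e&=\frac12\big(L_1|\nabla Q|^2+L_2Q_{ij,j}Q_{ik,k}+L_3Q_{ij,k}Q_{ik,j}\big).
\end{align*}
Their variational derivatives in $\mathbb S^3_0$ are
\begin{align*}
\MT(Q)&=-aQ-bQ^2+c|Q|^2Q+\tfrac b3|Q|^2\II,\\
(\ML Q)_{kl}&=-L_1\Delta Q_{kl}-\tfrac12(L_2+L_3)\big(Q_{km,ml}+Q_{lm,mk}-\tfrac23\delta_{kl}Q_{ij,ij}\big).
\end{align*}
We assume throughout that
\begin{equation}\label{elastic}
a\ge0,\qquad b,c>0,\qquad L_1>0,\qquad L_1+\tfrac23(L_2+L_3)>0.
\end{equation}
Then $W=f_b-\min f_b$ vanishes exactly on the uniaxial manifold
\[
\CM=\Big\{s\big(\nn\nn-\tfrac13\II\big):\nn\in\mathbb S^2\Big\},\qquad s=\frac{b+\sqrt{b^2+24ac}}{4c}.
\]

The Qian-Sheng model \cite{QS}, with inertial density $J>0$ and with $P=\dot Q$, is
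\begin{align}
&J\dot P+h(Q;\nabla v,P)+\ML Q+\ve^{-1}\MT(Q)=0,\label{QS1}\\
&\dot v+\nabla p=\nabla\cdot\big(\sigma(Q;\nabla v,P)+\sigma^d(\nabla Q)\big),\qquad\nabla\cdot v=0.\label{QS2}
\end{align}
Here $\sigma^d_{ij}=-Q_{kl,i}\,\pa f_e/\pa Q_{kl,j}$ and, with $N=P-[\BOm,Q]$,
\begin{align*}
h={}&\mu_1N+\tfrac{\mu_2}2\DD,\\
\sigma={}&\beta_1Q(Q:\DD)+\beta_4\DD+\beta_5\DD Q+\beta_6Q\DD+\beta_7(\DD Q^2+Q^2\DD)+\tfrac{\mu_2}2N+\mu_1[Q,N].
\end{align*}
Both $h$ and $\sigma$ are linear in $(\nabla v,P)$. The $\beta_7$ term was added by Li-Wang \cite{LW}. Put
\begin{gather*}
\hat\beta_1=\beta_1s^2,\qquad\hat\beta_2=\beta_4-\tfrac s3(\beta_5+\beta_6)+\tfrac29\beta_7s^2-\tfrac{\mu_2^2}{4\mu_1},\\
\hat\beta_3=s(\beta_5+\beta_6)+\tfrac23\beta_7s^2.
\end{gather*}
Our assumption on the viscosities is
\begin{equation}\label{visc}
\beta_6-\beta_5=\mu_2,\quad\mu_1>0,\quad\hat\beta_2>0,\quad2\hat\beta_2+\hat\beta_3>0,\quad\hat\beta_1+\tfrac32\hat\beta_2+\hat\beta_3>0.
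\end{equation}
The inequalities say precisely that the dissipation is positive definite for $Q\in\CM$; see Lemma \ref{lem:diss}. Conditions \eqref{elastic} and \eqref{visc} on the $L_i$ and the viscosities are weaker than those of \cite{LW}. In particular, they admit the original model $\beta_7=0$ with $\beta_5+\beta_6\ne0$. Local and small-data results for fixed $\ve$ go back to De Anna-Zarnescu \cite{DZ}.

\subsection{Motivations and main results}
For the parabolic Beris-Edwards model, the uniaxial limit was justified by Wang-Zhang-Zhang \cite{WZZ3} through a Hilbert expansion. Proofs based on uniform estimates were given by Hong-Li-Xin \cite{HLX} for the parabolic Ginzburg-Landau approximation, and by Feng-Hong-Mei \cite{FHM} for a Beris-Edwards system. Xin-Zhang \cite{XZ} treated weak solutions in two dimensions.

For the inertial system \eqref{QS1}--\eqref{QS2}, the limit was proved by Li-Wang \cite{LW} when $\mu_1\gg J$. The strongest result known to us is that of Li-Wang-Zeng \cite{LWZ}. It removes this restriction, and also covers $J$ proportional to a positive integer power of $\ve$. In both papers the limit solution belongs to $H^{20}$, and the initial data agree with a Hilbert expansion up to $O(\ve^3)$. In general this excludes even the initial data of the limit system itself. It also excludes the oscillation transverse to $\CM$, which has frequency of order $(J\ve)^{-1/2}$ and, for fixed $J$, is damped only at a rate of order one.

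Our goal is to remove the preparation and to find the range of data for which the limit is valid. We write the limit system for a velocity $u$ and a map $U$ with values in $\CM$. Let $V=(\pa_t+u\cdot\nabla)U$ and $V'=(\pa_t+u\cdot\nabla)V$. For $J_*\ge0$ the system is
\begin{equation}\label{EL}
\begin{aligned}
&\big[U,\;J_*V'+h(U;\nabla u,V)+\ML U\big]=0,\\
&\pa_tu+u\cdot\nabla u+\nabla p=\nabla\cdot\big(\sigma(U;\nabla u,V)+\sigma^d(\nabla U)\big),\qquad\nabla\cdot u=0.
\end{aligned}
\end{equation}
For $U=s(\nn\nn-\frac13\II)$ this is the Ericksen-Leslie system \eqref{ELn} for $(u,\nn)$, with the coefficients computed in \cite{LW,LWZ}:
\begin{gather*}
I=2s^2J_*,\quad\gamma_1=2s^2\mu_1,\quad\gamma_2=s\mu_2,\\
k_1=k_3=(2L_1+L_2+L_3)s^2,\quad k_2=2L_1s^2,\quad k_4=L_3s^2,\\
\alpha_1=\hat\beta_1,\quad\alpha_{2,3}=\tfrac12\mu_2s\mp\mu_1s^2,\quad\alpha_4=\hat\beta_2+\tfrac{\mu_2^2}{4\mu_1},\quad\alpha_{5,6}=\beta_{5,6}s+\tfrac13\beta_7s^2.
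\end{gather*}

Let $\CO=\{\mathrm{dist}(\cdot,\CM)<\delta_0\}$ be the tubular neighborhood fixed in Lemma \ref{lem:geom}. For $Q\in\CO$, let $Z$ be the nearest point of $\CM$, and put
\[
r=Q-Z,\qquad q=r/\sqrt\ve .
\]
We denote by $X^\top$ and $X^\perp$ the components of $X\in\mathbb S^3_0$ tangent and normal to $\CM$ at $Z$. For an integer $m\ge2$ define
\begin{align*}
\Ef&=\|v\|_{H^m}^2+\|\nabla Q\|_{H^m}^2+J\|P\|_{H^m}^2+\|q\|_{H^m}^2,&
\Ff&=\|\nabla v\|_{H^m}^2+\|P\|_{H^m}^2.
\end{align*}
A solution is {\it of class $H^m$} on $[0,T]$ if $Q$ takes values in $\CO$ and $\sup\Ef+\int_0^T\Ff\,\ud t<\infty$. The error is measured by
\begin{align*}
d(t)&=\|v-u\|+\|Q-U\|_{H^1}+\sqrt J\,\|P^\top-V\|,\\
\mathbf d(t)&=\sup_{[0,t]}d+\|\nabla(v-u)\|_{L^2(0,t;L^2)}+\|P^\top-V\|_{L^2(0,t;L^2)}.
\end{align*}
Note that $d$ involves neither $P^\perp$ nor the rescaled distance $q$.

\begin{theorem}\label{thm:main}
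Let $m\ge2$ and $J_*\ge0$. Let $(u,U)$ solve \eqref{EL} on $[0,T]$ with
\begin{equation}\label{reg}
u,\ \nabla U,\ \sqrt{J_*}\,V\in L^\infty H^m,\qquad\nabla u,\ V\in L^2H^m.
\end{equation}
There are constants $\Lambda,C\ge1$, depending only on $m,T,J_*$, the coefficients and the norms in \eqref{reg}, with the following property. Let $\ve,J>0$ and $A\ge1$. Let $(v_0,Q_0,P_0)$ be initial data with $\nabla\cdot v_0=0$, with $Q_0$ taking values in $\CO$, and with
\begin{equation}\label{data}
\Ef(0)\le A^2,\qquad\eta:=d(0)+|J-J_*|+\sqrt\ve\le e^{-\Lambda A}.
\end{equation}
Then \eqref{QS1}--\eqref{QS2} has a unique solution of class $H^m$ on $[0,T]$, and
\begin{gather}
\sup_{[0,T]}\Ef+\int_0^T\Ff\,\ud t\le e^{\Lambda A},\label{bound}\\
\mathbf d(T)\le C\big(d(0)+|J-J_*|\big)+e^{\Lambda A/2}\sqrt\ve.\label{rate}
\end{gather}
If $m\ge4$, the last term of \eqref{rate} can be replaced by $C_A(\ve+\theta_0\sqrt\ve)$, where $\theta_0=\sqrt J\|P^\perp(0)\|_{H^2}+\|q(0)\|_{H^2}$ and $C_A$ depends also on $A$.
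\end{theorem}

Thus any family of data with $\Ef(0)$ bounded and $d(0)\to0$ yields convergence on $[0,T]$ as $(\ve,J)\to(0,J_*)$. No relation between $J$ and $\ve$, or between $J$ and $\mu_1$, is needed. The case $m=2$ contains the data of \cite{LW,LWZ}. If $m\ge4$, $J=J_*>0$ and one starts from the data of the limit system, then $d(0)=\theta_0=0$ and the error is $O(\ve)$. We do not construct the higher correctors of \cite{LW,LWZ}. For unprepared data an expansion in integer powers of $\ve$ is ruled out by the next result.

\begin{theorem}\label{thm:rate}
Let $(u,U)$ be as in Theorem \ref{thm:main}, and let $J=J_*>0$. Take $v_0=u(0)$, $Q_0=U(0)$ and $P_0=V(0)+\Psi$, where $\Psi\in H^m\setminus\{0\}$ is normal to $\CM$ at $U(0)$ and independent of $\ve$. Then $d(0)=0$, and
\[
\liminf_{\ve\to0}\frac1\ve\int_{t_1}^{t_2}\|Q-U\|^2\,\ud t>0\qquad\text{whenever }0\le t_1<t_2\le T.
\]
\end{theorem}

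Theorem \ref{thm:main} also allows unbounded energy, since \eqref{data} and \eqref{rate} give $\mathbf d(T)\le C\sqrt\eta$. If $\eta\simeq\sqrt\ve$, then $A$ may be a small multiple of $\log(1/\ve)$. This is the correct order.

\begin{theorem}\label{thm:sharp}
Let $\mathbb X=\mathbb T^3$, $J=J_*>0$, $T>0$ and $m\ge2$, and suppose that $24ac\ne143b^2$. Consider the equilibrium $u=0$, $U=s(\ee_1\ee_1-\frac13\II)$. There is a constant $\Lambda_1$ such that, for every small $\ve$, one can find a smooth $P_0$ with
\[
\|P_0\|_{H^m}\le\Lambda_1\log(1/\ve),\qquad\|P_0^\top\|_{H^m}\le\ve^m,
\]
for which the solution with data $(0,U,P_0)$ is global and smooth, and
\[
\sup_{[0,T]}\|\nabla(Q-U)\|\ge\sqrt{\log(1/\ve)}.
\]
\end{theorem}

The threshold is therefore identified up to a constant factor, which we do not determine. The example is periodic and omits one value of $ac/b^2$, where the two normal frequencies are in $2:1$ resonance. It concerns the energy norm: in the example, $Q$ still tends to $U$ uniformly.

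Let us describe the proof. The Hessian of $f_b$ has constant eigenvalues on $\CM$, but its eigenspaces rotate with $Z$. Ordinary derivatives therefore produce singular commutators. We replace them by operators $\MD^\alpha$ which commute with the Hessian, and the singular term then becomes a time derivative up to harmless errors. The resulting estimate grows exponentially in the $L^1L^\infty$ size of the oscillation. We bound this size by $CA$ through an argument along particle paths. Finally, after correcting $v$ and $P^\top$, the tangential motion solves \eqref{EL} up to errors of size $\|r\|_{H^2}$.

Several ingredients have classical sources. Tubular coordinates, and the energy and virial identities for the normal motion, come from the theory of strong constraining forces \cite{RU,Bo}. For semilinear wave equations with such forces, ill-prepared data were studied by Keller-Rubinstein \cite{KR} and Shatah-Zeng \cite{SZ}. The operators $\MD^\alpha$ are modeled on Kato's adiabatic connection \cite{Ka}. Taking the commutator with $Q$ is the analogue of Shatah's device for sphere-valued wave maps \cite{Sh}. Solutions with $v=0$ were used in \cite{DZ}. The mechanism behind Theorem \ref{thm:sharp}, the parametric excitation of tangential (Goldstone) modes by a radial oscillation, is known in field theory; see for instance \cite{BVH}.

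\section{The decomposition near the uniaxial manifold}

\subsection{Critical points and the linearized operator}
At $Z=s(\nn\nn-\frac13\II)$, the space $\mathbb S^3_0$ is the orthogonal sum of
\[
\{\nn\mathbf m+\mathbf m\nn:\mathbf m\perp\nn\},\qquad\mathbb RZ,\qquad\{X:X\nn=0\}.
\]
Let $\Pi_0,\Pi_1,\Pi_2$ be the corresponding projections, and let $\Pi^\perp=\Pi_1+\Pi_2$. The first summand is the tangent space of $\CM$. Direct computation gives
\begin{equation}\label{ad}
\Pi_0X=s^{-2}[Z,[Z,X]],\qquad\Pi_0X=0\iff[Z,X]=0.
\end{equation}
The Hessian of $f_b$ at $Z$ (compare \cite{WZZ3}) is
\begin{equation}\label{hess}
\MH=\lambda_1\Pi_1+\lambda_2\Pi_2,\qquad\lambda_1=\tfrac s3(4cs-b)=\tfrac s3\sqrt{b^2+24ac},\quad\lambda_2=bs.
\end{equation}

For $Q$ near $\CM$, these operators are evaluated at the nearest point $Z=\pi(Q)$, so they are smooth functions of $Q$. We write $X_1*\dots*X_k$ for any multilinear expression whose coefficients are smooth functions of $Q\in\overline\CO$, independent of $\ve$ and $J$. A linear expression is written $1*X$, and $X*(Y_1,Y_2)$ stands for $X*Y_1+X*Y_2$.

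\begin{lemma}\label{lem:geom}
If $\delta_0$ is small enough, the following hold for $Q$ with values in $\CO$.
\begin{itemize}
\item[(i)] $\MT(Q)$ is normal and commutes with $Q$. Moreover
\[
\MT(Q)=\MH r+r*r,\qquad W(Q)\simeq\MT(Q):r\simeq|r|^2.
\]
\item[(ii)] $\dot Z$ is tangent and $\dot Z=P^\top+r*P^\top$. Consequently
\[
\dot r=P^\perp+r*P^\top,\qquad\Pi^\perp\dot r=P^\perp,\qquad\dot\Pi_j=1*P^\top.
\]
\item[(iii)] For every divergence-free $y\in H^1$ and every $X\in L^2(\mathbb X;\mathbb S^3_0)$,
\[
\langle\sigma(Q;\nabla y,X),\nabla y\rangle+\langle h(Q;\nabla y,X),X\rangle\ge c_0\big(\|\nabla y\|^2+\|X\|^2\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $r$ is normal, $Q=Z+r$ commutes with $Z$. The matrix $\MT(Q)$ is a polynomial in $Q$ with scalar coefficients, so it commutes with both $Q$ and $Z$. It is normal by \eqref{ad}. The rest of (i) is Taylor's formula and \eqref{hess}.

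The map $\pi$ is constant along normal fibers, so $\dot Z=\ud\pi(Q)P^\top$. Since $\ud\pi(Z)=\Pi_0$, we obtain (ii).

For (iii), use Lemma \ref{lem:diss} and the fact that the symmetric and skew parts of $\nabla y$ have the same $L^2$ norm.
\end{proof}

For $X\in\mathbb S^3_0$ and $\xi\in\mathbb R^3$ one has $|X\xi|^2\le\frac23|X|^2|\xi|^2$. Hence Plancherel's theorem and \eqref{elastic} give
\begin{equation}\label{ell}
\int f_e(\nabla Y)\simeq\|\nabla Y\|^2.
\end{equation}
If $\nabla\cdot v=0$, integration by parts gives
\begin{equation}\label{transp}
\Big|\langle\ML Y,D_tY\rangle-\ddt\int f_e(\nabla Y)\Big|\le C\|\nabla v\|_{L^\infty}\|\nabla Y\|^2.
\end{equation}

\subsection{Product and commutator estimates}
We use the standard inequalities (see \cite[Chapter 2]{BCD} and \cite[Chapter 2]{Ma})
\begin{align}
\|fg\|&\le C\|f\|_{H^{s_1}}\|g\|_{H^{s_2}}&&(s_1,s_2\ge0,\ s_1+s_2>\tfrac32),\label{prod}\\
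\|\pa^\beta f\,\pa^\gamma g\|&\le C\big(\|f\|_{L^\infty}\|g\|_{H^k}+\|f\|_{H^k}\|g\|_{L^\infty}\big)&&(|\beta|+|\gamma|\le k).\label{moser}
\end{align}
We also use Moser's bound $\|\nabla\Phi(Q)\|_{H^k}\le C\|\nabla Q\|_{H^k}$, valid for integers $k\ge0$, smooth $\Phi$ and $Q$ with values in $\CO$. Set
\[
\ell=m-\tfrac14>\tfrac32.
\]

\begin{lemma}\label{lem:comm}
Let $Q$ take values in $\CO$, with $\|\nabla Q\|_{H^\ell}\le\Gamma$. Let $\Phi$ be smooth and $1\le|\alpha|\le m$. With constants depending on $\Gamma$,
\begin{align}
\|\Phi(Q)X\|_{H^k}&\le C\|X\|_{H^k}\qquad\text{for real }k\in[0,m],\label{c0}\\
\|[\pa^\alpha,\Phi(Q)]X\|&\le C\|X\|_{H^{|\alpha|-1}},\label{c1}\\
\|\nabla[\pa^\alpha,\Phi(Q)]X\|&\le C\big(\|X\|_{H^m}+\|\nabla Q\|_{H^m}\|X\|_{L^\infty}\big),\label{c2}\\
\|[\pa^\alpha,v\cdot\nabla]X\|&\le C\|\nabla v\|_{H^\ell}\|X\|_{H^{|\alpha|}}.\label{c3}
\end{align}
\end{lemma}

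\begin{proof}
Moser's bound gives $\|\nabla\Phi(Q)\|_{H^{m-1}}\le C$. Leibniz' rule and \eqref{prod} then yield \eqref{c0} for $k=m$. The case $k=0$ is trivial, and the others follow by interpolation. Applying \eqref{c0} to $\Phi'(Q)\nabla Q$ gives $\|\nabla\Phi(Q)\|_{H^\ell}\le C$.

The commutator in \eqref{c1} is a sum of terms $\pa^\beta\Phi(Q)\,\pa^{\alpha-\beta}X$ with $\beta\neq0$. Apply \eqref{prod} with $s_1=\ell+1-|\beta|$ and $s_2=|\beta|-1$. The same choice proves \eqref{c3}. Finally, \eqref{c2} is \eqref{moser} with $f=\nabla\Phi(Q)$ and $g=X$.
\end{proof}

\section{The uniform estimates}

In this section $0<\ve\le1$, $0<J\le J_*+1$ and $\Ef(0)\le A^2$. We consider a solution on $[0,t_*]\subset[0,T]$, with $Q$ taking values in $\CO$, such that
\begin{gather}
\sup\big(\|v\|_{H^\ell}+\|\nabla Q\|_{H^\ell}\big)+\|\nabla v\|_{L^2H^\ell}+\|P^\top\|_{L^2H^\ell}\le\Gamma,\label{BG}\\
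\sup\Ef+\int_0^{t_*}\Ff\,\ud t\le K^2,\qquad K\ge A\ge1.\label{BK}
\end{gather}
The constants $C,c_0$ may depend on $\Gamma$ and on the quantities listed in Theorem \ref{thm:main}. They do not depend on $\ve,J,A,K$ or $t_*$. Proposition \ref{prop:high} is proved for smooth solutions, as given by Lemma \ref{lem:local}. All the other computations in this section are valid for solutions of class $H^m$.

\subsection{The higher order energy estimate}
For $|\alpha|\le m$ and $\mathbb S^3_0$-valued $X$, define
\[
\MD^\alpha X=\sum_{j=0}^2\Pi_j\pa^\alpha(\Pi_jX)=\pa^\alpha X+\MC^\alpha X,\qquad\MC^\alpha=\sum_{j=0}^2\Pi_j[\pa^\alpha,\Pi_j].
\]
The operator $\MD^\alpha$ commutes with each $\Pi_j$. Since $\lambda_1,\lambda_2$ are constants, it commutes with $\MH$. We have $\MC^0=0$, and $\MC^\alpha$ obeys the bounds \eqref{c1} and \eqref{c2}. Hence, for all sufficiently small fixed $\kappa>0$ and all integers $k\le m$,
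\begin{equation}\label{equiv}
\sum_{|\alpha|\le k}\kappa^{|\alpha|}\|\MD^\alpha X\|^2\simeq\|X\|_{H^k}^2.
\end{equation}
Moreover,
\[
[D_t,\MD^\alpha]X=\sum_j\Big(\dot\Pi_j\pa^\alpha(\Pi_jX)+\Pi_j\pa^\alpha(\dot\Pi_jX)-\Pi_j[\pa^\alpha,v\cdot\nabla](\Pi_jX)\Big).
\]
By \eqref{moser}, \eqref{c0} and \eqref{c3}, for $|\alpha|\le k\le m$,
\begin{equation}\label{Dt}
\|[D_t,\MD^\alpha]X\|\le C\big(\|P\|_{L^\infty}+\|\nabla v\|_{H^\ell}\big)\|X\|_{H^k}+C\|P\|_{H^k}\|X\|_{L^\infty}.
\end{equation}

The next identity disposes of the singular term.

\begin{lemma}\label{lem:sing}
For $|\alpha|\le m$,
\begin{align*}
\frac1\ve\langle\MD^\alpha\MH r,\MD^\alpha P\rangle={}&\frac12\ddt\langle\MH\MD^\alpha q,\MD^\alpha q\rangle-\frac12\langle\dot\MH\MD^\alpha q,\MD^\alpha q\rangle\\
&-\langle\MH\MD^\alpha q,[D_t,\MD^\alpha]q\rangle.
\end{align*}
The left side does not change if $P$ is replaced by $P^\perp$.
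\end{lemma}

\begin{proof}
Lemma \ref{lem:geom}(ii) gives $\MH P=\MH P^\perp=\MH\dot r$. Since $\MH$ is symmetric and commutes with $\MD^\alpha$, the left side equals $\langle\MH\MD^\alpha q,\MD^\alpha D_tq\rangle$. Now commute $D_t$ with $\MD^\alpha$ and use $\nabla\cdot v=0$.
\end{proof}

\begin{proposition}\label{prop:high}
Let $\Xi=\|P^\perp\|_{L^\infty}+\|q\|_{L^\infty}\min\{\|q\|_{L^\infty},J^{-1/2}\}$. A smooth solution satisfying \eqref{BG} obeys
\[
\sup_{[0,t_*]}\Ef+\int_0^{t_*}\Ff\,\ud t\le CA^2\exp\Big(C\int_0^{t_*}\Xi\,\ud t\Big).
\]
\end{proposition}

\begin{proof}
Let $|\alpha|\le m$. Apply $\MD^\alpha$ to \eqref{QS1} and pair with $\MD^\alpha P$. Apply $\pa^\alpha$ to \eqref{QS2} and pair with $\pa^\alpha v$. Set
\begin{align*}
E_\alpha&=\tfrac12\big(\|\pa^\alpha v\|^2+J\|\MD^\alpha P\|^2+\langle\MH\MD^\alpha q,\MD^\alpha q\rangle\big)+\int f_e(\nabla\pa^\alpha Q),\\
\mathcal R&=\big(\|\nabla v\|_{H^\ell}+\|P\|_{L^\infty}\big)\Ef+\Ef^{1/2}\Ff^{1/2}+\|q\|_{L^\infty}\|P\|_{H^m}\Ef^{1/2}.
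\end{align*}

{\it Step 1. The inertial terms.} By \eqref{c3}, and by \eqref{Dt} with $X=P$,
\[
\langle\pa^\alpha\dot v,\pa^\alpha v\rangle+J\langle\MD^\alpha\dot P,\MD^\alpha P\rangle=\frac12\ddt\big(\|\pa^\alpha v\|^2+J\|\MD^\alpha P\|^2\big)+O(\mathcal R).
\]

{\it Step 2. The bulk term.} We have $\ve^{-1}\MT(Q)=\ve^{-1}\MH r+q*q$, and $\|q*q\|_{H^m}\le C\|q\|_{L^\infty}\|q\|_{H^m}$. Lemma \ref{lem:sing} and \eqref{Dt} with $X=q$ give
\[
\ve^{-1}\langle\MD^\alpha\MT(Q),\MD^\alpha P\rangle=\frac12\ddt\langle\MH\MD^\alpha q,\MD^\alpha q\rangle+O(\mathcal R).
\]

{\it Step 3. The elastic terms.} By \eqref{moser} and \eqref{BG}, $\|\sigma^d\|_{H^m}\le C\Ef^{1/2}$. So $\langle\pa^\alpha\sigma^d,\nabla\pa^\alpha v\rangle=O(\mathcal R)$. Next,
\begin{align*}
\langle\MD^\alpha\ML Q,\MD^\alpha P\rangle={}&\langle\ML\pa^\alpha Q,D_t\pa^\alpha Q\rangle+\big\langle\ML\pa^\alpha Q,[\pa^\alpha,v\cdot\nabla]Q+\MC^\alpha P\big\rangle\\
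&+\langle\MC^\alpha\ML Q,\MD^\alpha P\rangle.
\end{align*}
The first term is treated by \eqref{transp}. The third is at most $C\|\ML Q\|_{H^{m-1}}\|P\|_{H^m}$, by \eqref{c1}. In the second we integrate by parts once and use
\begin{align*}
\|\nabla[\pa^\alpha,v\cdot\nabla]Q\|&\le C\big(\|\nabla v\|_{L^\infty}\Ef^{1/2}+\Ff^{1/2}\big),\\
\|\nabla\MC^\alpha P\|&\le C\big(\|P\|_{L^\infty}\Ef^{1/2}+\Ff^{1/2}\big).
\end{align*}
These follow from \eqref{moser} and \eqref{c2}. Thus
\[
\langle\MD^\alpha\ML Q,\MD^\alpha P\rangle=\ddt\int f_e(\nabla\pa^\alpha Q)+O(\mathcal R).
\]

{\it Step 4. The viscous terms.} Let $F_k=\sum_{|\alpha|=k}(\|\nabla\pa^\alpha v\|^2+\|\pa^\alpha P\|^2)$, and let $|\alpha|=k$. By \eqref{c1}, the quantities $\pa^\alpha\sigma$, $\MD^\alpha h$, $\MD^\alpha P$ differ from
\[
\sigma(Q;\nabla\pa^\alpha v,\pa^\alpha P),\qquad h(Q;\nabla\pa^\alpha v,\pa^\alpha P),\qquad\pa^\alpha P
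\]
by terms of $L^2$ norm at most $C(\sum_{j<k}F_j)^{1/2}$. Lemma \ref{lem:geom}(iii) and Young's inequality yield
\[
\sum_{|\alpha|=k}\big(\langle\pa^\alpha\sigma,\nabla\pa^\alpha v\rangle+\langle\MD^\alpha h,\MD^\alpha P\rangle\big)\ge c_0F_k-C\sum_{j<k}F_j.
\]

{\it Step 5. Summation.} Let $E=\sum_{|\alpha|\le m}\kappa^{|\alpha|}E_\alpha$ with $\kappa$ small. Since $\MD^\alpha q$ is normal, \eqref{ell} and \eqref{equiv} give $E\simeq\Ef$. The preceding steps give
\[
\ddt E+c_0\Ff\le C\mathcal R.
\]
The last term of $\mathcal R$ is at most $J^{-1/2}\|q\|_{L^\infty}\Ef$. It is also at most $\|q\|_{L^\infty}\Ef^{1/2}\Ff^{1/2}$. Using the better bound at each time, and Young's inequality, we obtain
\[
\ddt E+c_0\Ff\le C\big(1+\|\nabla v\|_{H^\ell}+\|P^\top\|_{H^\ell}+\Xi\big)E.
\]
Gronwall's lemma and \eqref{BG} finish the proof.
\end{proof}

\subsection{The estimate for the normal oscillation}
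Differentiating $P^\top=\Pi_0P^\top$ gives $\Pi^\perp D_tP^\top=\Pi^\perp\dot\Pi_0P^\top$. The normal component of \eqref{QS1} is therefore
\begin{equation}\label{normal}
J\Pi^\perp D_tP^\perp+\mu_1P^\perp+\ve^{-1}\MT(Q)=F,
\end{equation}
where
\[
F=\Pi^\perp\Big(\mu_1[\BOm,Q]-\frac{\mu_2}2\DD-\ML Q-J\dot\Pi_0P^\top\Big).
\]
The force $F$ varies slowly, in the following sense.

\begin{lemma}\label{lem:F}
Under \eqref{BG} and \eqref{BK}, $\|F\|_{L^\infty H^{m-2}}+\|\dot F\|_{L^1H^{m-2}}\le CK^3$.
\end{lemma}

\begin{proof}
We use \eqref{c0} and the product rules $H^m\cdot H^{m-2}\subset H^{m-2}$ and $H^{m-1}\cdot H^{m-1}\subset H^{m-2}$. By Lemma \ref{lem:geom}(ii),
\[
F=1*(\nabla v,\nabla^2Q)+JP^\top*P^\top,
\]
so $\|F\|_{H^{m-2}}\le CK^2$. To differentiate $F$, we use the identities
\begin{align*}
D_t\nabla v&=\nabla\mathbb P\nabla\cdot(\sigma+\sigma^d-vv)+v\cdot\nabla(\nabla v),\\
D_t\nabla^2Q&=\nabla^2P-[\nabla^2,v\cdot\nabla]Q,\\
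JD_tP^\top&=J\dot\Pi_0P-\Pi_0(h+\ML Q).
\end{align*}
The last one contains no singular term, because $\MT(Q)$ is normal. Each right side has $H^{m-2}$ norm at most $C(K^2+\Ff^{1/2})$. Since
\[
\dot F=P*(\nabla v,\nabla^2Q)+JP*P*P+1*(D_t\nabla v,D_t\nabla^2Q)+P*(JD_tP^\top),
\]
we get $\|\dot F\|_{H^{m-2}}\le C(K^2+K^2\Ff^{1/2}+\Ff)$. Now integrate in time.
\end{proof}

Let $e=\frac J2|P^\perp|^2+\ve^{-1}W(Q)$. We have $D_tW(Q)=\MT(Q):P^\perp$ and $F:P^\perp=F:\dot r$. Multiplying \eqref{normal} by $P^\perp$ and by $r$, we obtain the pointwise identities
\begin{align}
D_t(e-F:r)+\mu_1|P^\perp|^2&=-\dot F:r,\label{en}\\
D_t\Big(JP^\perp:r+\frac{\mu_1}2|r|^2\Big)&=J|P^\perp|^2-\ve^{-1}\MT(Q):r+F:r.\label{vir}
\end{align}
Since $\|r\|\le\sqrt\ve K$, Lemma \ref{lem:F} gives
\begin{equation}\label{small}
\big\||F||r|\big\|_{L^\infty L^1}+\big\||\dot F||r|\big\|_{L^1L^1}\le C\sqrt\ve K^4.
\end{equation}

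\begin{proposition}\label{prop:osc}
Let $\gamma=1/896$. Under \eqref{BG} and \eqref{BK},
\[
\int_0^{t_*}\Xi\,\ud t\le CA+C\ve^\gamma K^4.
\]
\end{proposition}

\begin{proof}
{\it Step 1. Decay along particle paths.} Put $\tau=J+\ve^{1/4}$ and
\[
f=J|P^\perp|^2+|q|^2,\qquad g=e+\frac{\kappa_1}\tau\Big(JP^\perp:r+\frac{\mu_1}2|r|^2\Big).
\]
Since $\sqrt{J\ve}\le\tau$ and $\ve\le\tau$, we have $g\simeq f\simeq e$ if the constant $\kappa_1$ is small. Add $\kappa_1/\tau$ times \eqref{vir} to \eqref{en}, and use $J\le\tau$ and $\ve^{-1}\MT(Q):r\ge c_0|q|^2$. For small $\kappa_1$, the function $\tilde g=g-F:r$ satisfies
\[
D_t\tilde g+\frac{c_0}\tau\tilde g\le\chi:=|\dot F||r|+\frac C\tau|F||r|.
\]
By \eqref{small}, $\|\chi\|_{L^1L^1}\le C\ve^{1/4}K^4$. Since $\nabla v\in L^1L^\infty$ and $\nabla\cdot v=0$, the velocity has a measure-preserving flow $\Phi_t$. Integrating along it and using \eqref{small} again, we find
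\begin{equation}\label{path}
f(t,\Phi_t(x))\le Ce^{-c_0t/\tau}f(0,x)+\chi_1(t,x),\qquad\|\chi_1(t)\|_{L^1}\le C\ve^{1/4}K^4.
\end{equation}

{\it Step 2. From $L^1$ to $L^\infty$.} We have $\|f(0)\|_{L^\infty}\le CA^2$. So, for a suitable $C_1$, the function $\varphi=(f-C_1A^2e^{-c_0t/\tau})_+$ satisfies $\|\varphi(t)\|_{L^1}\le C\ve^{1/4}K^4$. Also $\|\varphi(t)\|_{C^{1/2}}\le C\|f(t)\|_{H^2}\le CK^2$.

A nonnegative function $\varphi$ is at least $\varphi(x)/2$ on the ball with center $x$ and radius $(\varphi(x)/2\|\varphi\|_{C^{1/2}})^2$. This gives $\|\varphi\|_{L^\infty}\le C\|\varphi\|_{L^1}^{1/7}\|\varphi\|_{C^{1/2}}^{6/7}$. Hence
\begin{equation}\label{linf}
\|f(t)\|_{L^\infty}\le CA^2e^{-c_0t/\tau}+C\ve^{1/28}K^4.
\end{equation}

{\it Step 3. The case $J\ge\ve^{1/56}$.} Here $\tau\le2J$. We use $\Xi\le2J^{-1/2}\|f\|_{L^\infty}^{1/2}$. By \eqref{linf},
\[
\int_0^{t_*}\Xi\,\ud t\le CA\sqrt J+C\ve^{1/112}K^2.
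\]

{\it Step 4. The case $J<\ve^{1/56}$.} Here $\tau\le2\ve^{1/56}$, and \eqref{linf} gives
\[
\int_0^{t_*}\|q\|_{L^\infty}^2\,\ud t\le C\ve^{1/56}K^4.
\]
It remains to estimate $P^\perp$. Let $t_1=\min\{\sqrt\tau,t_*\}$. By \eqref{BK}, $\|P^\perp\|_{L^1(0,t_1;L^2)}\le\tau^{1/4}K$. If $t_1<t_*$, integrate \eqref{en} over $(t_1,t_*)\times\mathbb X$. Using \eqref{small} and \eqref{path}, we get
\begin{align*}
\mu_1\int_{t_1}^{t_*}\|P^\perp\|^2\,\ud t&\le\int e(t_1)+C\sqrt\ve K^4\\
&\le CA^2e^{-c_0/\sqrt\tau}+C\ve^{1/4}K^4\le C\sqrt\tau K^4.
\end{align*}
Thus $\|P^\perp\|_{L^1L^2}\le C\tau^{1/4}K^2$. The inequality $\|X\|_{L^\infty}\le C\|X\|^{1/4}\|X\|_{H^2}^{3/4}$ and \eqref{BK} now give
\[
\|P^\perp\|_{L^1L^\infty}\le C\tau^{1/16}K^2\le C\ve^\gamma K^2.\qedhere
\]
\end{proof}

With two more derivatives, an oscillation which is initially small remains so.

\begin{lemma}\label{lem:prep}
If $m\ge4$, then \eqref{BG} and \eqref{BK} imply $\sup\|r\|_{H^2}\le C_K(\ve+\theta_0\sqrt\ve)$.
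\end{lemma}

\begin{proof}
Let
\[
G=\frac12\sum_{|\alpha|\le2}\kappa^{|\alpha|}\big(J\|\MD^\alpha P^\perp\|^2+\langle\MH\MD^\alpha q,\MD^\alpha q\rangle\big)\simeq J\|P^\perp\|_{H^2}^2+\|q\|_{H^2}^2.
\]
Apply $\MD^\alpha$ to \eqref{normal} and pair with the normal field $\MD^\alpha P^\perp$. By \eqref{Dt}, $\|[D_t,\MD^\alpha]X\|\le C\Ff^{1/2}\|X\|_{H^2}$. Also $\|q*q\|_{H^2}\le CG$. Using Lemma \ref{lem:sing} and dropping the damping term, we find
\[
\ddt G\le C\Ff^{1/2}G+\sum_{|\alpha|\le2}\kappa^{|\alpha|}\langle\MD^\alpha F,\MD^\alpha P^\perp\rangle.
\]
Since $\MD^\alpha F$ is normal, we may replace $P^\perp$ by $\dot r$ in the last term. Hence
\[
\langle\MD^\alpha F,\MD^\alpha P^\perp\rangle=\ddt\langle\MD^\alpha F,\MD^\alpha r\rangle+O\Big(\big(\|\dot F\|_{H^2}+\Ff^{1/2}\|F\|_{H^2}\big)\|r\|_{H^2}\Big).
\]
We have $\|r\|_{H^2}\le C\sqrt{\ve G}$. Lemma \ref{lem:F} then gives
\[
G(t)\le G(0)+C_K\sqrt\ve\,\sup_{[0,t]}G^{1/2}+C\int_0^t\Ff^{1/2}G\,\ud t'.
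\]
By Young's inequality and Gronwall's lemma, $\sup G\le C_K(\theta_0^2+\ve)$.
\end{proof}

\subsection{The estimate for the error}

\begin{proposition}\label{prop:err}
Let $(u,U)$ be as in Theorem \ref{thm:main}, and let $\rho=\sup_{[0,t_*]}\|r\|_{H^2}$. Under \eqref{BG} and \eqref{BK},
\[
\mathbf d(t_*)\le C\big(d(0)+|J-J_*|+K^2\rho\big).
\]
\end{proposition}

\begin{proof}
{\it Step 1. Corrected unknowns.} The equations for $v$ and $P^\top$ contain $P^\perp$, which is not small. To remove it, set
\[
S=s^{-2}[Z,[Q,P]],\qquad\zeta=\frac{\mu_2}2\mathbb P\nabla\cdot r,\qquad w=v-\zeta.
\]
Since $[Q,P]$ is skew, $S$ is tangent to $\CM$ at $Z$. Since $[r,P^\perp]$ commutes with $Z$, \eqref{ad} gives $S=P^\top+r*P^\top$. Let $\MB(Z,S)=s^{-2}[S,[Z,S]]$ and $H=h(Z;\nabla w,S)+\ML Z$. We claim that
\begin{equation}\label{approx}
\begin{aligned}
\dot Z&=S+R_1,\\
J\dot S&=J\MB(Z,S)-\Pi_0(Z)H+R_2,\\
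\pa_tw&=\mathbb P\nabla\cdot\big(\sigma(Z;\nabla w,S)+\sigma^d(\nabla Z)-vv+R_3\big),
\end{aligned}
\end{equation}
where
\begin{align*}
R_1&=r*P,\\
R_2&=Jr*P*P+r*(\nabla v,P,\nabla^2Q)+1*(\nabla\zeta,\nabla^2r),\\
R_3&=r*(\nabla v,P)+\nabla r*(v,\nabla Q)+1*\nabla\zeta.
\end{align*}

The first equation follows from Lemma \ref{lem:geom}(ii). For the second, note that $D_t[Q,P]=[Q,\dot P]$ and $[Q,\MT(Q)]=0$. Thus \eqref{QS1} gives
\[
J\dot S=Js^{-2}[\dot Z,[Q,P]]-s^{-2}[Z,[Q,h+\ML Q]].
\]
Insert $\dot Z=S+r*P$, $[Q,P]=[Z,S]+r*P$, $Q=Z+r$ and $v=w+\zeta$. Then use \eqref{ad}, and observe that $\Pi_0h(Z;\nabla v,P)$ depends on $P$ only through $P^\top$.

For the third equation, $[Z,P^\perp]=0$ implies
\[
\sigma(Z;\nabla v,P)=\sigma(Z;\nabla v,P^\top)+\frac{\mu_2}2P^\perp,\qquad P^\perp=\pa_tr+v\cdot\nabla r+r*P.
\]
The contribution of $\pa_tr$ to \eqref{QS2} is exactly $\pa_t\zeta$. This proves the claim.

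By \eqref{BG}, \eqref{BK} and $H^2\subset L^\infty$,
\begin{equation}\label{res}
\|R_1\|_{L^2H^1}+\|R_2\|_{L^2L^2}+\|R_3\|_{L^2L^2}+\|\zeta\|_{L^\infty H^1}\le CK^2\rho.
\end{equation}

{\it Step 2. The limit system.} Let $H_*=h(U;\nabla u,V)+\ML U$. Differentiating $V=s^{-2}[U,[U,V]]$ and using \eqref{EL}, we get
\begin{equation}\label{ELt}
J_*V'=J_*\MB(U,V)-\Pi_0(U)H_*.
\end{equation}
We shall need
\begin{equation}\label{Vreg}
V\in L^\infty H^1,\qquad V',\ \MB(U,V)\in L^2L^2.
\end{equation}
If $J_*>0$, this is immediate from \eqref{reg} and \eqref{ELt}. If $J_*=0$, then \eqref{ELt} expresses $V$ as a linear function of $(\nabla u,\nabla^2U)$ with coefficients polynomial in $U$. So $V\in L^\infty H^1$. The first two identities in the proof of Lemma \ref{lem:F}, written for $(u,U)$, show that the material derivatives of $\nabla u$ and $\nabla^2U$ lie in $L^2L^2$. Since $V\in L^2L^\infty$, \eqref{Vreg} follows.

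{\it Step 3. The difference.} Put $y=w-u$, $Y=Z-U$ and $X=S-V$, so that $v-u=y+\zeta$. Let $R_4=R_2-(J-J_*)(V'-\MB(U,V))$. By \eqref{approx} and \eqref{ELt},
\begin{align}
D_tY={}&X-(y+\zeta)\cdot\nabla U+R_1,\label{dY}\\
JD_tX={}&-\big(\Pi_0(Z)H-\Pi_0(U)H_*\big)+J\big(\MB(Z,S)-\MB(U,V)\big)\label{dX}\\
&-J(y+\zeta)\cdot\nabla V+R_4.\nonumber
\end{align}
Define
\begin{align*}
\Gf&=\tfrac12\big(\|y\|^2+\|Y\|^2+J\|X\|^2\big)+\int f_e(\nabla Y),\qquad\Hf=\|\nabla y\|+\|X\|,\\
M&=1+\|\nabla u\|_{H^2}+\|V\|_{H^2}+\|\nabla v\|_{H^\ell}+\|P^\top\|_{H^\ell},\\
R&=\|R_1\|_{H^1}+\|R_3\|+\|R_4\|+\|\zeta\|_{H^1}.
\end{align*}
Then $\int M^2\,\ud t\le C$. By \eqref{res} and \eqref{Vreg}, $\int R^2\,\ud t\le C(K^2\rho+|J-J_*|)^2$. We denote by $\mathrm{Err}$ any quantity bounded by
\[
C\big(M\Gf^{1/2}+R\big)\big(\Hf+M\Gf^{1/2}+R\big).
\]

Subtract the velocity equations and pair with $y$. The fields $u,v,\nabla U,\nabla Z$ are bounded, and
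\[
\big|\sigma(Z;\nabla u,V)-\sigma(U;\nabla u,V)\big|\le CM|Y|.
\]
Therefore
\begin{equation}\label{e1}
\frac12\ddt\|y\|^2+\langle\sigma(Z;\nabla y,X),\nabla y\rangle=\mathrm{Err}.
\end{equation}

Next pair \eqref{dX} with $X$. Let $\Theta=(\Pi_0(Z)-\Pi_0(U))V$. Since $S$ and $V$ are tangent at $Z$ and $U$ respectively, $\Pi_0(Z)X=X-\Theta$. Thus
\[
\langle\Pi_0(Z)H-\Pi_0(U)H_*,X\rangle=\langle H-H_*,X-\Theta\rangle+\big\langle(\Pi_0(Z)-\Pi_0(U))H_*,X\big\rangle.
\]
Here $H-H_*=h(Z;\nabla y,X)+\ML Y+O(M|Y|)$. By \eqref{ad}, $\Pi_0$ is a polynomial in the base point. So H\"older's inequality and $H^1\subset L^3\cap L^6$ give
\[
\|\Theta\|_{H^1}+\|(\Pi_0(Z)-\Pi_0(U))H_*\|\le CM\|Y\|_{H^1}.
\]
In particular $|\langle\ML Y,\Theta\rangle|\le CM\Gf$. For the remaining terms of \eqref{dX} we use $|S|\le C|P^\top|$ and \eqref{Vreg}:
\begin{align*}
J\|\MB(Z,S)-\MB(U,V)\|&\le CJ\big(M\|X\|+\|Y\|_{L^6}\|V\|_{L^6}^2\big)\le CM\Gf^{1/2},\\
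J|\langle(y+\zeta)\cdot\nabla V,X\rangle|&\le CM\Gf^{1/2}\|y+\zeta\|_{H^1}.
\end{align*}
We conclude that
\begin{equation}\label{e2}
\frac J2\ddt\|X\|^2+\langle h(Z;\nabla y,X),X\rangle+\langle\ML Y,X\rangle=\mathrm{Err}.
\end{equation}

Finally, $\|(y+\zeta)\cdot\nabla U\|_{H^1}\le C\|y+\zeta\|_{H^1}$. So \eqref{dY} and \eqref{transp} give
\begin{equation}\label{e3}
\langle\ML Y,X\rangle=\ddt\int f_e(\nabla Y)+\mathrm{Err},\qquad\ddt\|Y\|^2=\mathrm{Err}.
\end{equation}
Combine \eqref{e1}--\eqref{e3} with Lemma \ref{lem:geom}(iii) and Young's inequality. This yields
\[
\ddt\Gf+c_0\Hf^2\le C(M^2\Gf+R^2).
\]
Now apply Gronwall's lemma. Replacing $(w,Z,S)$ by $(v,Q,P^\top)$ changes each norm in $\mathbf d$ by at most $CK\rho$, and the proposition follows.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}
Assume first that $v_0,\nabla Q_0,P_0,r(0)\in H^k$ for all $k$. Let $\Gamma_0$ be the left side of \eqref{BG} computed for $(u,U,V)$ on $[0,T]$, and fix $\Gamma=\Gamma_0+1$. This fixes the constants of this section.

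Propositions \ref{prop:high} and \ref{prop:osc} provide $C_2\ge1$ such that \eqref{BG}, \eqref{BK} and $\ve^\gamma K^4\le1$ imply
\[
\sup\Ef+\int_0^{t_*}\Ff\,\ud t\le e^{C_2A}.
\]
Fix $K=e^{C_2A}$. By \eqref{data}, for any prescribed $n$ we have $\eta K^n\le1$ once $\Lambda$ is large. So for large $\Lambda$ we have $\ve^\gamma K^4\le1$. Also \eqref{BK} forces $|r|\le C\sqrt\ve K\le\delta_0/2$.

Let $\vartheta=1/(4m)$, so that $\|f\|_{H^\ell}\le C\|f\|^\vartheta\|f\|_{H^m}^{1-\vartheta}$. Applied to $v_0-u(0)$ and $\nabla(Q_0-U(0))$, this shows that \eqref{BG} holds strictly at $t=0$. So does \eqref{BK}.

Consider any interval $[0,t_*]\subset[0,T]$ on which the solution of Lemma \ref{lem:local} exists and satisfies \eqref{BG} and \eqref{BK}. The left side of \eqref{BK} is then at most $K\le K^2/2$. Since $\rho\le C\sqrt\ve K$, Proposition \ref{prop:err} gives
\begin{equation}\label{final}
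\mathbf d(t_*)\le C\big(d(0)+|J-J_*|+K^3\sqrt\ve\big)\le CK^3\eta.
\end{equation}
By interpolation, the left side of \eqref{BG} is at most
\[
\Gamma_0+C(K^3\eta)^\vartheta K\le\Gamma_0+\tfrac12
\]
for large $\Lambda$. Both bounds have been strictly improved. Moreover, \eqref{BK} excludes both alternatives in the continuation criterion of Lemma \ref{lem:local}. By continuity, the solution exists on $[0,T]$ and satisfies \eqref{BG}, \eqref{BK} and \eqref{final} there. This gives \eqref{bound} and \eqref{rate}.

For general data, keep $\ve$ and $J$ fixed and mollify $(v_0,Q_0,P_0)$. The differences from the original data tend to zero in $H^m\times H^{m+1}\times H^m$, and the corresponding functions $r(0)$ converge in $H^m$. Hence the mollified data eventually satisfy $\Ef(0)\le(2A)^2$ and have $\eta$ at most doubled. After enlarging $\Lambda$, the smooth case applies to them. By Lemma \ref{lem:local}, their solutions converge in the energy norm. The limit is the unique solution of class $H^m$, and the bounds pass to it by weak lower semicontinuity.

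The assertion for $m\ge4$ follows by inserting Lemma \ref{lem:prep} in Proposition \ref{prop:err}.\qed

\section{The optimality of the rate and of the threshold}

\subsection{The proof of Theorem \ref{thm:rate}}
Theorem \ref{thm:main} applies for small $\ve$, with $A$ and $K$ independent of $\ve$. Integrate \eqref{en} in space, and use $\mu_1|P^\perp|^2\le2\mu_1e/J$ and \eqref{small}. This gives
\[
\int e(t)\ge\frac J2e^{-2\mu_1t/J}\|\Psi\|^2-O(\sqrt\ve),\qquad0\le t\le T.
\]
Integrating \eqref{vir} over $(t_1,t_2)\times\mathbb X$ gives
\[
J\int_{t_1}^{t_2}\|P^\perp\|^2\,\ud t\le C\int_{t_1}^{t_2}\|q\|^2\,\ud t+O(\sqrt\ve).
\]
Since $e\le C(J|P^\perp|^2+|q|^2)$, it follows that $\liminf\int_{t_1}^{t_2}\|q\|^2\,\ud t>0$. Finally $|Q-U|\ge\mathrm{dist}(Q,\CM)=\sqrt\ve|q|$.\qed

\subsection{The proof of Theorem \ref{thm:sharp}}
Let $\delta=\sqrt\ve$ and $A=\Lambda_2\log(1/\ve)$, where $\Lambda_2\ge1$ is chosen at the end. The constants below do not depend on $\Lambda_2$ or $\ve$. We take $\ve$ small depending on $\Lambda_2$; in particular $\delta A^2\le1$.

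{\it Step 1. A one-dimensional solution.} Let $\omega_j=\sqrt{\lambda_j/J}$ for $j=1,2$. By \eqref{hess}, $\lambda_1\ge\lambda_2/3$, and $\lambda_1=4\lambda_2$ only if $24ac=143b^2$. Thus neither frequency is twice the other. Equivalently,
\begin{equation}\label{nonres}
\pm\omega_{j'}\pm\omega_{j''}\ne\omega_j\qquad\text{for all }j,j',j''\in\{1,2\}.
\end{equation}
Choose an integer $k\simeq1/\delta$ such that $\varpi=k\delta\sqrt{L_1/J}$ satisfies $|2\varpi-\omega_1|\le C\delta$. Put
\[
\mathsf E_0=\ee_1\ee_2+\ee_2\ee_1,\quad\mathsf E_1=\sqrt{\tfrac32}\big(\ee_1\ee_1-\tfrac13\II\big),\quad\mathsf E_2=\tfrac1{\sqrt2}(\ee_2\ee_2-\ee_3\ee_3).
\]
At $U$, the matrix $\mathsf E_j$ lies in the range of $\Pi_j$. Take
\[
P_0=-\omega_1A\,\mathsf E_1+\ve^{2m}\sin(kx_3)\,\mathsf E_0.
\]
Then $\|P_0\|_{H^m}\le CA$ and $\|P_0^\top\|_{H^m}\le\ve^m$.

The operators $\MT$ and $\ML$ preserve the class of fields $Q(x_3)$ with $Q_{13}=Q_{23}=0$. In this class we solve
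\begin{equation}\label{1d}
JQ_{tt}+\mu_1Q_t+\ML Q+\ve^{-1}\MT(Q)=0,\qquad(Q,Q_t)|_{t=0}=(U,P_0).
\end{equation}
This is a semilinear wave system in one space dimension, with nonincreasing energy. So
\begin{equation}\label{1den}
\|Q_t\|^2+\|\pa_3Q\|^2+\ve^{-1}\int W(Q)\le CA^2.
\end{equation}
As $H^1(\mathbb T)\subset L^\infty$, the solution is global and smooth. For $v=0$, the entries $(1,3)$ and $(2,3)$ of $\sigma+\sigma^d$ vanish. Hence $\nabla\cdot(\sigma+\sigma^d)$ is a gradient, and $(0,Q)$ solves \eqref{QS1}--\eqref{QS2}.

By uniqueness for \eqref{1d}, $Q$ has period $2\pi/k$ in $x_3$, its diagonal entries are even, and $\phi=Q_{12}$ is odd. The spatial mean $\bar Q$ is therefore diagonal, and
\begin{equation}\label{poinc}
\|Q-\bar Q\|_{L^\infty}\le\frac1k\int_0^{2\pi}|\pa_3Q|\,\ud x_3\le C\delta\|\nabla Q\|.
\end{equation}
Since $W\ge c_0\,\mathrm{dist}(\cdot,\CM)^2$, \eqref{1den} and \eqref{poinc} give $\mathrm{dist}(\bar Q,\CM)\le C\delta A$. The nearest point is diagonal, and $\CM$ contains only three diagonal matrices. By continuity in time it is $U$. In the fast time $\theta=t/\delta$, with $'=\pa_\theta$, we may thus write
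\[
\bar Q=U+\delta(\xi_1\mathsf E_1+\xi_2\mathsf E_2),\qquad|\xi|+|\xi'|\le CA.
\]
In particular $\|Q-U\|_{L^\infty}\le C\delta A$.

Suppose now, for contradiction, that
\begin{equation}\label{contra}
\|\nabla Q(t)\|\le\sqrt A\qquad\text{for all }t\in[0,T].
\end{equation}

{\it Step 2. The mean oscillation.} By \eqref{poinc} and \eqref{contra}, the mean of $\MT(Q)$ is $\MT(\bar Q)+O(\delta^2A)$. Averaging \eqref{1d} gives
\[
\xi_j''+\omega_j^2\xi_j=\delta B_j(\xi)+O(\delta A),
\]
where $B_j$ is a fixed quadratic form. The error contains the damping and the cubic terms.

Let $z_j=e^{-i\omega_j\theta}(\xi_j'+i\omega_j\xi_j)$. Then $z_j'=e^{-i\omega_j\theta}(\xi_j''+\omega_j^2\xi_j)$, so $|z|\le CA$ and $|z'|\le C\delta A^2$. The term $e^{-i\omega_j\theta}B_j(\xi)$ is a sum of quadratic monomials in $(z,\bar z)$ multiplied by exponentials. By \eqref{nonres}, each exponential has nonzero frequency. One integration by parts yields
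\[
|z(\theta)-z(0)|\le C\big(\delta A^2+\delta^2\theta A^3+\delta\theta A\big)\le CA(\delta A+t).
\]
Since $z(0)=(-\omega_1A,0)$ and $|\omega_1-2\varpi|\theta\le Ct$, we obtain
\begin{equation}\label{pump}
|\xi_1+A\sin2\varpi\theta|+|\xi_2|\le CA(\delta A+t).
\end{equation}

{\it Step 3. The equation for the twist.} The $(1,2)$ entry of \eqref{1d} is
\[
\phi''+\frac{\mu_1\delta}J\phi'-\frac{L_1\delta^2}J\pa_3^2\phi+\mathcal V(Q)\phi=0,\qquad\mathcal V(Q)=\frac{-a+bQ_{33}+c|Q|^2}J.
\]
We have $\mathcal V(U)=0$ and $\nu:=\ud\mathcal V(U)\mathsf E_1=\sqrt{3/2}\,\lambda_1/(sJ)>0$. Let $\beta=\nu\delta A$, fix $t_0\in(0,T]$, and put $\epsilon_1=t_0+\delta A+A^{-1/2}$. By \eqref{poinc}, \eqref{contra} and \eqref{pump},
\[
\|\mathcal V(Q)+\beta\sin2\varpi\theta\|_{L^\infty}\le C\epsilon_1\beta\qquad\text{for }t\le t_0.
\]
Expand $\phi=\sum_{j\ge1}\phi_j(\theta)\sin(jkx_3)$, and set $\psi_j=e^{-ij\varpi\theta}(\phi_j'+ij\varpi\phi_j)$. Write $|\psi|$ for the $\ell^2$ norm. Parseval's identity gives
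\begin{equation}\label{psi}
\psi_j'=\frac\beta{j\varpi}e^{-ij\varpi\theta}\sin(2\varpi\theta)\,\mathrm{Im}\big(e^{ij\varpi\theta}\psi_j\big)+\varrho_j,\qquad|\varrho|\le C\epsilon_1\beta|\psi|.
\end{equation}
The damping is included in $\varrho$, because $\delta\le C\beta/A$. Initially $\psi=\delta\ve^{2m}\mathbf 1$, where $\mathbf 1=(1,0,0,\dots)$.

{\it Step 4. Exponential growth.} Let $\theta_*=2\pi/\varpi$ and $\psi^{(n)}=\psi(n\theta_*)$. By \eqref{psi}, $|\psi(\theta)-\psi^{(n)}|\le C\beta|\psi^{(n)}|$ on $[n\theta_*,(n+1)\theta_*]$. For frozen $\psi$, the first term on the right of \eqref{psi} has mean $\beta\overline{\psi_1}/(4\varpi)$ over a period if $j=1$. It has mean zero if $j\ge2$. With $\mu=\beta\theta_*/(4\varpi)\simeq\delta A$, we get
\[
\Big|\psi^{(n+1)}-\psi^{(n)}-\mu\,\overline{\psi^{(n)}_1}\,\mathbf 1\Big|\le C\epsilon_1\mu|\psi^{(n)}|
\]
as long as $(n+1)\delta\theta_*\le t_0$. Fix $t_0$ small, independently of $\Lambda_2$, so that $C\epsilon_1\le\frac14$ for small $\ve$.

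Let $a_n=\mathrm{Re}\,\psi^{(n)}_1$ and $b_n=|\psi^{(n)}-a_n\mathbf 1|$. If $b_n\le a_n$, then $|\psi^{(n)}|\le2a_n$, and so
\[
a_{n+1}\ge\Big(1+\frac\mu2\Big)a_n,\qquad b_{n+1}\le b_n+\frac\mu2a_n\le\Big(1+\frac\mu2\Big)a_n\le a_{n+1}.
\]
Since $b_0=0$, these inequalities hold at every step. For $n=\lfloor t_0/(\delta\theta_*)\rfloor$ they give
\[
|\psi^{(n)}|\ge\delta\ve^{2m}e^{c_0t_0A}=\ve^{2m+\frac12-c_0t_0\Lambda_2}.
\]
On the other hand, \eqref{1den} gives $|\psi|\le C\delta A\to0$. This is a contradiction once $c_0t_0\Lambda_2\ge2m+1$. Hence \eqref{contra} fails, and the theorem holds with $\Lambda_1=C\Lambda_2$.\qed

\section{Appendix}

\subsection{The energy dissipation relation}

\begin{lemma}\label{lem:diss}
Assume \eqref{visc}. For $Q$ close enough to $\CM$, every traceless matrix $G=\DD+\BOm$ and every $P\in\mathbb S^3_0$,
\[
\sigma(Q;G,P):G+h(Q;G,P):P\ge c_0\big(|\DD|^2+|P-[\BOm,Q]|^2\big).
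\]
\end{lemma}

\begin{proof}
The computation is that of \cite[Lemma 4.1]{LW}. Since $\beta_6-\beta_5=\mu_2$, the skew part of $\sigma$ is $[Q,h]$. Also $[Q,h]:\BOm=-h:[\BOm,Q]$. So, with $N=P-[\BOm,Q]$, the left side equals
\begin{align*}
\mu_1\Big|N+\frac{\mu_2}{2\mu_1}\DD\Big|^2&+\beta_1(Q:\DD)^2+\Big(\beta_4-\frac{\mu_2^2}{4\mu_1}\Big)|\DD|^2\\
&+(\beta_5+\beta_6)(\DD Q):\DD+2\beta_7|\DD Q|^2.
\end{align*}
For $Q\in\CM$, the terms after the first add up to
\[
\hat\beta_1(\nn\nn:\DD)^2+\hat\beta_2|\DD|^2+\hat\beta_3|\DD\nn|^2.
\]
In terms of the projections, this is
\[
\big(\hat\beta_2+\tfrac12\hat\beta_3\big)|\Pi_0\DD|^2+\big(\hat\beta_2+\tfrac23\hat\beta_1+\tfrac23\hat\beta_3\big)|\Pi_1\DD|^2+\hat\beta_2|\Pi_2\DD|^2.
\]
So the form in $(\DD,N)$ is positive definite on $\CM$ exactly when the inequalities in \eqref{visc} hold. Positivity persists near $\CM$ by compactness.
\end{proof}

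\subsection{Local solutions for fixed parameters}
The following lemma is standard; compare \cite{DZ}. We indicate the proof because our coefficients and data are more general.

\begin{lemma}\label{lem:local}
Fix $\ve,J>0$. Suppose that $\nabla\cdot v_0=0$, that $Q_0$ takes values in $\CO$ with $\|r(0)\|_{L^\infty}<\delta_0$, and that $v_0,\nabla Q_0,P_0,r(0)\in H^k$ for all $k$. Then there is a solution of \eqref{QS1}--\eqref{QS2} on a maximal interval $[0,T^*)$, with $Q$ in $\CO$ and $v,\nabla Q,P,r\in C([0,T^*);H^k)$ for all $k$. If $T^*<\infty$, then
\[
\sup_{t<T^*}\|r\|_{L^\infty}=\delta_0\quad\text{or}\quad\int_0^{T^*}\big(\|\nabla v\|_{L^\infty}^2+\|P\|_{L^\infty}^2+\|\nabla Q\|_{L^\infty}^2\big)\ud t=\infty.
\]
Moreover, any two solutions of class $H^2$ on $[0,T]$ satisfy
\[
\sup_{[0,T]}\big(\|v-\tilde v\|+\|Q-\tilde Q\|_{H^1}+\|P-\tilde P\|\big)\le C\big(\|v-\tilde v\|+\|Q-\tilde Q\|_{H^1}+\|P-\tilde P\|\big)\big|_{t=0},
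\]
where $C$ depends on $\ve,J,T$ and the norms of the solutions.
\end{lemma}

\begin{proof}
For $k\ge3$ let
\[
N_k=1+\|Q-Q_0\|^2+\sum_{|\alpha|\le k}\Big(\|\pa^\alpha v\|^2+J\|\pa^\alpha P\|^2+2\int f_e(\nabla\pa^\alpha Q)\Big).
\]
Apply $\pa^\alpha$ to both equations and pair with $\pa^\alpha P$ and $\pa^\alpha v$. Treat the bulk term as a source, using $\|\MT(Q)\|_{H^k}\le CN_k^{1/2}$. Lemma \ref{lem:geom}(iii) handles the principal viscous terms, \eqref{transp} the principal elastic term, and \eqref{moser} the commutators and $\sigma^d$. As long as $Q$ stays in $\CO$, we get
\[
\ddt N_k+c_0\|\nabla v\|_{H^k}^2\le C\big(1+\|\nabla v\|_{L^\infty}^2+\|P\|_{L^\infty}^2+\|\nabla Q\|_{L^\infty}^2\big)N_k,
\]
with $C$ depending on $k,\ve,J$ and $Q_0$.

The same estimate holds uniformly for the Friedrichs approximations. These are obtained by applying a sharp Fourier cutoff to the data and to each nonlinear term of the first-order system for $(v,Q,P)$. The cutoff is an orthogonal projection commuting with derivatives, so it preserves the cancellations used above. The case $k=3$ gives a uniform existence time, and larger $k$ give smoothness. Compactness produces a solution, and the displayed inequality gives the continuation criterion.

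For the last assertion, repeat Step 3 of the proof of Proposition \ref{prop:err} for the differences of the two solutions. The projections, the term $\MB$ and the residuals are absent. The one additional term is $\ve^{-1}(\MT(Q)-\MT(\tilde Q))=O(|Q-\tilde Q|/\ve)$, which is harmless for fixed $\ve$.
\end{proof}

\end{document}
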